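\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
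\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A comparison principle for Lyapunov exponents\\
and the stability of randomly switched systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much can the top Lyapunov exponent of a linear system driven by reversible
noise change when the jump rates change by a factor at most $K$? For products
of random matrices with a symmetric law, in any dimension $d$, we prove that it
changes by a factor bounded in terms of $d$ and $K$ alone. No irreducibility or
nondegeneracy is assumed. A change of generating set also costs a bounded
factor, uniformly over all $d$-dimensional representations of a group. Once the
contribution $\tau$ of the trace is removed, the comparison of rates holds for
switched equations $\dot X_t=A_{I_t}X_t$ in dimension at most three. In the
plane, for any number of modes, we determine the possible dependence on the
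switching rate $\beta$: the exponent is
$\tau+\int\beta(\beta^2+s^2)^{-1}\varrho(ds)$ for a nonnegative measure
$\varrho$, and every function of this form is a limit of such exponents.
\end{abstract}

{\footnotesize\noindent\textbf{AMS-MSC.} 37H15; 60B20; 60J76; 93E15}

\section{Introduction}

Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ} showed that a planar equation
$\dot X_t=A_{I_t}X_t$, switched at random between two Hurwitz matrices, can be
stable for slow switching and unstable for fast switching. They described the
intermediate rates in two solvable examples, and drew consequences for products
of random matrices. Later examples have several transitions
\cite{LMR,Lagasquie}. This paper looks for laws that govern the dependence of
the Lyapunov exponent on the rates, whatever the matrices are.

The following process covers both switched equations and matrix products. Let
$d\geq2$, let $E$ be a finite set and let $A_i\in\dR^{d\times d}$, $i\in E$. For
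$i,j\in E$, possibly equal, let $q_{ij}$ be a finite measure on $\GL_d(\dR)$
that integrates $\log(\|g\|+\|g^{-1}\|)$. The Markov process $(G_t,I_t)$ starts
with $G_0=\Id$, jumps from $(G,i)$ to $(gG,j)$ at rate $q_{ij}(dg)$, and
satisfies $\dot G_t=A_{I_t}G_t$ between jumps.

\begin{ass}[Reversibility]\label{ass:rev}
The law $\pi$ of $I_0$ charges every state, and the measure
$\kappa(i,j,dg)=\pi_i\,q_{ij}(dg)$ is invariant under
$(i,j,g)\mapsto(j,i,g^{-1})$.
\end{ass}

The chain $I$ is then stationary. We set
\[
\chi=\lim_{t\to\infty}\frac1t\,\dE\log\|G_t\|,\qquad
\tau=\frac1d\sum_i\pi_i\Tr(A_i),\qquad \gamma=\chi-\tau .
\]
The limit exists by subadditivity. Since $\dE\log|\det G_t|=d\tau t$, we have
$\gamma\geq0$. If $I$ is irreducible, then $t^{-1}\log\|G_t\|\to\chi$ almost
surely, so the sign of $\chi$ decides exponential stability.

\begin{xpl}[Switched systems]\label{ex:switch}
Let $Q$ be an irreducible generator on $E$, reversible with respect to $\pi$.
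Take $q_{ij}=\beta Q_{ij}\delta_{\Id}$ for $i\neq j$, and $q_{ii}=0$. Then
$X_t=G_tX_0$ solves $\dot X_t=A_{I_t}X_t$, and we write $\chi(\beta)$ and
$\gamma(\beta)$ for the exponents. Chains with two states, as in \cite{BLMZ},
are always reversible.
\end{xpl}

\begin{xpl}[Matrix products]\label{ex:product}
Let $E$ have one point, let $A=0$, and let $\kappa=\mu$ be a probability measure
which is symmetric, that is, invariant under $g\mapsto g^{-1}$. Then
$\chi=\gamma$ is the top Lyapunov exponent $\lambda(\mu)$ of a product of
independent matrices with law $\mu$.
\end{xpl}

The main result is a comparison principle.

\begin{thm}\label{thm:main}
For each $d\geq2$ there is a constant $p=p(d)$ with the following property.
Consider two processes satisfying Assumption~\ref{ass:rev}, with the same $E$,
$\pi$ and $(A_i)$, and such that $K^{-1}\kappa\leq\kappa'\leq K\kappa$ for some
$K\geq1$. Suppose that $A_i=0$ for all $i$, or that $d\leq3$. Then
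\[
(2K)^{-p}\,\gamma\leq\gamma'\leq(2K)^{p}\,\gamma .
\]
In particular, in every dimension, $\lambda(\mu')\leq(2K)^p\lambda(\mu)$ for
symmetric laws with a finite logarithmic moment such that
$K^{-1}\mu\leq\mu'\leq K\mu$.
\end{thm}

The constant depends neither on the matrices nor on the number of states. The
matrices may be arbitrarily large, or arbitrarily close to a configuration whose
exponent vanishes. For matrix products we can also change the support.

\begin{thm}\label{thm:groups}
Let $\mu$ and $\mu'$ be symmetric probability measures on a group $\Gamma$, each
with a finite support that generates $\Gamma$. For each $d\geq 2$ there is a
constant $C=C(\Gamma,\mu,\mu',d)$ such that, for every homomorphism
$\rho:\Gamma\to\GL_d(\dR)$,
\[
C^{-1}\lambda(\rho_*\mu)\leq\lambda(\rho_*\mu')\leq C\,\lambda(\rho_*\mu).
\]
\end{thm}

For planar switched systems the answer is exact.

\begin{thm}\label{thm:planar}
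In Example~\ref{ex:switch} with $d=2$, there is a unique nonnegative measure
$\varrho$ on $[0,\infty)$, with $\int(1+s^2)^{-1}\varrho(ds)<\infty$, such that
\begin{equation}\label{eq:rep}
\chi(\beta)=\tau+\int_{[0,\infty)}\frac{\beta}{\beta^2+s^2}\,\varrho(ds)
\qquad(\beta>0).
\end{equation}
Conversely, for any $\tau\in\dR$ and any such $\varrho$, the right-hand side of
\eqref{eq:rep} is a locally uniform limit on $(0,\infty)$ of exponents of planar
reversible switched systems in which all eigenvalues of all modes have real part
$\tau$.
\end{thm}

\begin{cor}\label{cor:planar}
Planar reversible switched systems have the following properties.
\begin{enumerate}[label=(\roman*)]
\item The function $\chi$ is real analytic, $\beta\gamma(\beta)$ is
nondecreasing and $\gamma(\beta)/\beta$ is nonincreasing. Thus
$\gamma(\beta')\leq\max(\beta/\beta',\beta'/\beta)\,\gamma(\beta)$, and this
factor is optimal.
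\item Every continuous function on a compact subinterval of $(0,\infty)$ is a
uniform limit of exponents $\chi$ of such systems with Hurwitz modes.
\end{enumerate}
\end{cor}

By (i), stability at one rate $\beta_0$ implies stability at every $\beta$ such
that $\max(\beta/\beta_0,\beta_0/\beta)\,\gamma(\beta_0)<|\tau|$. By (ii), any
number of transitions can be placed near prescribed rates. The many transitions
of \cite{LMR} use a growing dimension, and those of \cite{Lagasquie} use a
nonreversible chain that imitates periodic switching.

\begin{rem}[Scope]
Reversibility cannot be dropped from Theorem~\ref{thm:main}
(Remark~\ref{rem:cycle}). We do not know whether that theorem holds for
$d\geq4$ with arbitrary nonzero $A_i$. Proposition~\ref{prop:signs} treats one
class of switched systems in all dimensions. Corollary~\ref{cor:planar}(ii) uses
many modes, so it does not decide the question of a single threshold for two
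modes raised in \cite{BLMZ}.
\end{rem}

\begin{rem}[Earlier work]
Comparison of Dirichlet forms is a classical way to control return probabilities
of symmetric random walks \cite{DS,PS}. It does not by itself control a rate of
escape such as $\lambda(\mu)$. Lyons and White \cite{LW} proved that the speed is
monotone in the rates for Coxeter systems, but not for all Cayley graphs. For
discrete groups in negative curvature, bounds on the drift that are uniform over
the actions appear in \cite{FT}.

For $2\times2$ transfer matrices of Schr\"odinger operators, the exponent has a
quadratic representation in terms of the invariant law, see
\cite[Section~14.A]{PF} and \cite{PSh}. The energy of Section~\ref{sec:general}
extends that idea to higher dimension. Energies of stationary measures are also
used in \cite{GKM}, to prove regularity. Formula \eqref{eq:rep} is an analogue of
the Stieltjes representation of effective diffusivity in \cite{AM}. Its proof
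borrows a complex deformation from spectral theory \cite{JM,CS}. Transforming the
stationary equation into a recurrence is a standard device, see for instance
\cite{CTT}.
\end{rem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:general}.
Section~\ref{sec:planar} establishes \eqref{eq:rep}. Section~\ref{sec:examples}
builds the examples needed for the converse and for Corollary~\ref{cor:planar}.
Section~\ref{sec:products} contains the proof of Theorem~\ref{thm:groups}.

\section{The general case}\label{sec:general}

We express the growth of $G_t$ as an energy, built from the logarithm of the
determinant of $d$ independent vectors. Two of the vectors give a nonnegative
quadratic form, and the laws of the other $d-2$ act as weights. The difficulty is
that the two processes come with different weights. We exchange them one at a
time.

Replacing $A_i$ by $A_i-d^{-1}\Tr(A_i)\Id$ and $g$ by $|\det g|^{-1/d}g$
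preserves the hypotheses and $\gamma$. We therefore assume that
$\Tr(A_i)=0$ and $|\det g|=1$. A matrix with $|\det G|=1$ satisfies
$\|G\|\geq1$ and $\|G^{-1}\|\leq\|G\|^{d-1}$.

It is enough to prove that $\gamma\leq C\gamma'$ when $K=2$. Indeed, if
$n=\lfloor\log_2(2K)\rfloor$, the measures $(d\kappa'/d\kappa)^{k/n}\kappa$,
$0\leq k\leq n$, are reversible, and consecutive ones are within a factor $2$ of
each other. In this section $C$ denotes constants that depend only on $d$.

\subsection{A logarithmic energy}

Let $Z$ be a standard Gaussian vector in $\dR^d$, with law $\cN$. Let $\cG$ be
the set of laws of vectors $GZ$, where $G$ is a random matrix independent of $Z$,
with $|\det G|=1$ and $\dE\log\|G\|<\infty$. We say that such a law has
\emph{size} $\dE\log\|G\|$, the representation being understood. The set $\cG$ is
convex, and stable under the push-forward $m\mapsto gm$ when $|\det g|=1$. Let
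$\cV$ be its linear span and $\cV_0$ the subspace of measures of total mass zero.
Define
\[
J(m_1,\dots,m_d)=\int\log|\det(u_1,\dots,u_d)|\,m_1(du_1)\cdots m_d(du_d),
\qquad
[\alpha]=\sup_{\varphi}\Big|\int\log|\varphi|\,d\alpha\Big|,
\]
where $m_s\in\cV$, $\alpha\in\cV_0$, and $\varphi$ ranges over nonzero linear
forms. For deterministic $G$, the quantity
$\dE\log|\varphi(GZ)|-\log\|\varphi\circ G\|$ is a universal constant. Hence, if
$m$ and $m'$ are the laws of $GZ$ and $G'Z$, for any coupling of $G$ and $G'$,
\begin{equation}\label{eq:semi}
[m'-m]\leq(d-1)\,\dE\log\|G^{-1}G'\|.
\end{equation}

\begin{lem}\label{lem:J}
The integral $J$ converges absolutely. It is symmetric, multilinear, and
unchanged if the same $g$ with $|\det g|=1$ is applied to all its arguments. For
$\alpha\in\cV_0$,
\begin{equation}\label{eq:upper}
|J(\alpha,m_2,\dots,m_d)|\leq[\alpha]\prod_{s\geq2}\|m_s\|_{\mathrm{TV}}.
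\end{equation}
If $\nu,m\in\cG$ have sizes $L,L'$, then
\begin{equation}\label{eq:lower}
J(\nu-\cN,m,\dots,m)\geq L-C(1+L').
\end{equation}
\end{lem}

\begin{proof}
First take $u_s=G_sZ_s$ with $G_s$ deterministic. By Hadamard's inequality, the
positive part of $\log|\det|$ has mean at most $C+\sum_s\log\|G_s\|$. The
determinant is a linear form in each column. By \eqref{eq:semi}, replacing
$G_sZ_s$ by $Z_s$ changes the mean of $\log|\det|$ by at most
$(d-1)\log\|G_s\|$. Since $J(\cN,\dots,\cN)$ is finite,
\[
\dE\big|\log|\det(G_1Z_1,\dots,G_dZ_d)|\big|\leq C\Big(1+\sum_s\log\|G_s\|\Big).
\]
This gives absolute convergence, and justifies all uses of Fubini's theorem
below. The algebraic properties and \eqref{eq:upper} follow from the definitions.

By rotation invariance, $J(\nu,\cN,\dots,\cN)$ equals $\int\log|u|\,\nu(du)$ plus
a constant, so it is at least $L-C$. By \eqref{eq:semi} and \eqref{eq:upper},
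replacing a copy of $\cN$ by $m$ changes $J$ by at most $(d-1)L'$. This proves
\eqref{eq:lower}.
\end{proof}

\begin{lem}\label{lem:positive}
For $w=(w_1,\dots,w_{d-2})\in\cG^{d-2}$, the symmetric bilinear form
\[
\langle\alpha,\alpha'\rangle_w=-J(\alpha,\alpha',w_1,\dots,w_{d-2})
\]
is nonnegative on $\cV_0$. We denote its seminorm by $\|\alpha\|_w$.
\end{lem}

\begin{proof}
Fix linearly independent vectors $v_1,\dots,v_{d-2}$. There is a linear
surjection $P:\dR^d\to\dR^2$ such that
$\det(u,u',v_1,\dots,v_{d-2})=\det(Pu,Pu')$. If $\theta(u)$ is the polar angle of
$Pu$, the logarithm of the modulus of this determinant is
\[
\log|Pu|+\log|Pu'|-\log2+\log\big|1-e^{2\ii(\theta(u)-\theta(u'))}\big|.
\]
The first three terms are integrable and vanish against $\alpha\otimes\alpha$.
For $0<r<1$,
\[
-\iint\log\big|1-re^{2\ii(\theta(u)-\theta(u'))}\big|\,\alpha(du)\alpha(du')
=\sum_{n\geq1}\frac{r^n}{n}\Big|\int e^{2\ii n\theta}d\alpha\Big|^2\geq0 .
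\]
Since $|1-e^{\ii x}|/2\leq|1-re^{\ii x}|\leq2$, we may let $r\to1$ by dominated
convergence. It remains to integrate over the $v_s$, which are almost surely
linearly independent.
\end{proof}

\subsection{A Green formula}

A \emph{field} is a family $m=(m_i)_{i\in E}$ of elements of $\cG$. Its size is
the $\pi$-average of the sizes of the $m_i$. We write
$\bJ(m^1,\dots,m^d)=\sum_j\pi_jJ(m^1_j,\dots,m^d_j)$. For an edge $e=(i,j,g)$ and
$t\in[0,1]$, set
\[
\nabla_em=gm_i-m_j,\qquad m_{e,t}=m_j+t\,\nabla_em\in\cG,\qquad
(\Delta m)_j=\frac1{\pi_j}\sum_i\int\kappa(i,j,dg)\,(gm_i-m_j).
\]
Given fields $m,m'$ and a list $w$ of $d-2$ fields, define
\[
\cE(m,m'\,|\,w)=\frac12\int\kappa(de)\int_0^1
\langle\nabla_em,\nabla_em'\rangle_{w_{e,t}}\,dt .
\]
For fixed $w$, this form is finite and nonnegative by Lemmas~\ref{lem:J}
and~\ref{lem:positive}, so it obeys the Cauchy--Schwarz inequality. We define
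$\Delta'$ and $\cE'$ in the same way from $\kappa'$. When $K=2$,
\begin{equation}\label{eq:forms}
\tfrac12\,\cE(m,m\,|\,w)\leq\cE'(m,m\,|\,w)\leq2\,\cE(m,m\,|\,w).
\end{equation}

\begin{lem}\label{lem:green}
For any fields $m^1,\dots,m^d$,
\[
\bJ(\Delta m^1,m^2,\dots,m^d)
=\sum_{s=2}^d\cE\big(m^1,m^s\,\big|\,(m^r)_{r\neq1,s}\big).
\]
\end{lem}

\begin{proof}
Let $F(e,t)=J(\nabla_em^1,m^2_{e,t},\dots,m^d_{e,t})$. The left-hand side is
$\int F(e,0)\,\kappa(de)$. The reversed edge $\bar e=(j,i,g^{-1})$ satisfies
$\nabla_{\bar e}m=-g^{-1}\nabla_em$ and $m_{\bar e,0}=g^{-1}m_{e,1}$. The
invariance of $J$ gives $F(\bar e,0)=-F(e,1)$. By Assumption~\ref{ass:rev}, the
left-hand side therefore equals
$-\frac12\int\kappa(de)\int_0^1\partial_tF(e,t)\,dt$. Expanding the derivative by
multilinearity gives the result.
\end{proof}

\subsection{The process at an exponential time}

Stationary measures may have infinite energy, so we stop the process instead. Let
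$T$ be an independent exponential time of rate $\eta>0$, and let $\nu_j$ be the
law of $G_TZ$ given $I_T=j$. The field $\nu$ has size
\[
L=\dE\log\|G_T\|,\qquad\text{and}\qquad \eta L\xrightarrow[\eta\to0]{}\gamma .
\]
Let $L'$ be the same quantity for the second process. We shall prove that
\begin{equation}\label{eq:goal}
L\leq C(1+L')\qquad\text{for every }\eta>0.
\end{equation}
Multiplying by $\eta$ and letting $\eta\to0$ then gives Theorem~\ref{thm:main}.

Let $r_j$ be $\eta$ plus the total jump rate from $j$. Decomposing according to
the last jump before $T$, we get
\begin{equation}\label{eq:renewal}
\nu_j=\int_0^\infty r_je^{-r_jt}\,e^{tA_j}\sigma_j\,dt,\qquad
r_j\sigma_j=\eta\,\cN+\frac1{\pi_j}\sum_i\int\kappa(i,j,dg)\,g\nu_i .
\end{equation}
By reversibility $\sigma_j$ has mass one. Thus $\sigma_j\in\cG$ and
\begin{equation}\label{eq:resolvent}
r_j(\nu_j-\sigma_j)=\eta(\nu_j-\cN)-(\Delta\nu)_j .
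\end{equation}
Finally, \eqref{eq:semi} and \eqref{eq:upper} show that, for \emph{any} fields
$m^2,\dots,m^d$,
\begin{equation}\label{eq:source}
|\bJ(\nu-\cN,m^2,\dots,m^d)|\leq(d-1)L .
\end{equation}

\subsection{Pure jumps: any dimension}\label{sec:jumps}

Suppose that all the $A_i$ vanish. Let $m$ be the field constructed in the same
way from the second process. By \eqref{eq:renewal} and \eqref{eq:resolvent},
\[
\Delta\nu=\eta(\nu-\cN),\qquad\Delta'm=\eta(m-\cN).
\]
Write $m^{(j)}$ for a list of $j$ copies of $m$. For $0\leq j\leq d-2$, let
$w_j=(m^{(j)},\nu^{(d-2-j)})$ and
\begin{equation}\label{eq:abc}
a_j=\cE(\nu,\nu\,|\,w_j),\qquad b_j=\cE(\nu,m\,|\,w_j),\qquad
c_j=\cE(m,m\,|\,w_j).
\end{equation}
Define $b_j'$ and $c_j'$ likewise with $\cE'$. Set
\[
\Lambda=\eta(1+L+L'),\qquad M=\max(\Lambda,a_0,\dots,a_{d-2},c_0,\dots,c_{d-2}).
\]
By \eqref{eq:forms}, we have $c_j\leq2c_j'$, and both $|b_j|$ and $|b_j'|$ are at
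most $2\sqrt{a_jc_j}$. For $0\leq j\leq d-1$, Lemma~\ref{lem:green} gives
\begin{align}
\eta\,\bJ(\nu-\cN,m^{(j)},\nu^{(d-1-j)})&=(d-1-j)\,a_j+j\,b_{j-1},
\label{eq:first}\\
\eta\,\bJ(m-\cN,m^{(j)},\nu^{(d-1-j)})&=j\,c'_{j-1}+(d-1-j)\,b'_j,
\label{eq:second}
\end{align}
where terms with coefficient zero are omitted. We bound the left-hand sides by
\eqref{eq:source}. Taking $j=0$ in \eqref{eq:first} and $j=d-1$ in
\eqref{eq:second} yields
\begin{equation}\label{eq:ends}
a_0\leq C\Lambda,\qquad c_{d-2}\leq C\eta L'.
\end{equation}
The indices $1\leq j\leq d-2$ yield
\begin{equation}\label{eq:steps}
a_j\leq C\big(\Lambda+\sqrt{a_{j-1}M}\big),\qquad
c_{j-1}\leq C\big(\Lambda+\sqrt{c_jM}\big).
\end{equation}
By induction, upwards for $a_j$ and downwards for $c_j$,
\[
\frac{a_j}M\leq C\Big(\frac\Lambda M\Big)^{2^{-j}},\qquad
\frac{c_j}M\leq C\Big(\frac\Lambda M\Big)^{2^{-(d-2-j)}}.
\]
Taking the maximum gives $1\leq C(\Lambda/M)^{2^{2-d}}$, that is,
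$M\leq C\Lambda$. All the mixed energies are now under control.

We return to \eqref{eq:first} with $j=d-1$. By \eqref{eq:lower} and
\eqref{eq:ends},
\[
\eta\big(L-C(1+L')\big)\leq(d-1)\sqrt{a_{d-2}c_{d-2}}\leq C\sqrt{\Lambda\,\eta L'} .
\]
Hence
\begin{equation}\label{eq:final}
L\leq C(1+L')+C\sqrt{(1+L+L')(1+L')},
\end{equation}
which implies \eqref{eq:goal}.

\subsection{Flows and jumps: dimension three}

When the $A_i$ do not vanish, their contribution cancels only after summation
over the arguments of $J$.

\begin{lem}\label{lem:drift}
Let $\Tr(A)=0$. For $1\leq s\leq d$, let $\sigma^s\in\cG$, $r_s>0$,
$\epsilon_s\in\{-1,1\}$ and
$m^s=\int_0^\infty r_se^{-r_st}e^{\epsilon_stA}\sigma^s\,dt$. Then
\[
\sum_{s=1}^d\epsilon_sr_s\,J\big(m^s-\sigma^s,(m^k)_{k\neq s}\big)=0 .
\]
\end{lem}

\begin{proof}
Dropping the index $s$, a change of variable gives
\[
e^{hA}m-m=(e^{\epsilon rh}-1)(m-\sigma)
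-e^{\epsilon rh}\int_0^{\epsilon h}re^{-rt}(e^{\epsilon tA}\sigma-\sigma)\,dt .
\]
By \eqref{eq:semi} and dominated convergence, $[e^{tA}\sigma-\sigma]\to0$ as
$t\to0$. So the last term is $o(h)$ for the seminorm $[\,\cdot\,]$, and both terms
are $O(h)$ in total variation. Expand the identity
$J(e^{hA}m^1,\dots,e^{hA}m^d)=J(m^1,\dots,m^d)$ by multilinearity. By
\eqref{eq:upper}, the sum in the statement, multiplied by $h$, is $o(h)$.
\end{proof}

The case $d=2$ reduces to $d=3$ on replacing $A_i$ by $A_i\oplus0$ and $g$ by
$g\oplus1$. So let $d=3$. This time, let $m$ be the field of the process with jump
measure $\kappa'$ and matrices $-A_i$. Reversing time shows that the matrix of
this process at time $t$ has the law of $(G'_t)^{-1}$. Therefore $m$ has size at
most $2L'$. We keep the notation \eqref{eq:abc}, as well as $\Lambda$ and $M$.

Apply Lemma~\ref{lem:drift} at each state, with $\epsilon=1$ for $\nu$ and
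$\epsilon=-1$ for $m$, and average over $\pi$. By \eqref{eq:resolvent} and
Lemma~\ref{lem:green}, the four possible triples give
\begin{align}
2a_0&=\eta\,\bJ(\nu-\cN,\nu,\nu),\qquad 2c_1'=\eta\,\bJ(m-\cN,m,m),\notag\\
2a_1&=2(b_0'-b_0)+2\eta\,\bJ(\nu-\cN,\nu,m)-\eta\,\bJ(m-\cN,\nu,\nu),\notag\\
2c_0'&=2(b_1-b_1')+2\eta\,\bJ(m-\cN,m,\nu)-\eta\,\bJ(\nu-\cN,m,m).
\label{eq:sign}
\end{align}
Together with \eqref{eq:source}, these imply \eqref{eq:ends} and
\eqref{eq:steps}. Hence $M\leq C\Lambda$ as before. Since $c_0'\geq0$, identity
\eqref{eq:sign} also gives
\[
\eta\,\bJ(\nu-\cN,m,m)\leq C\sqrt{a_1c_1}+C\eta L'
\leq C\sqrt{\Lambda\,\eta L'}+C\eta L'.
\]
By \eqref{eq:lower} we obtain \eqref{eq:final} again. The proof of
Theorem~\ref{thm:main} is complete.

\section{The planar case}\label{sec:planar}

We now consider Example~\ref{ex:switch} with $d=2$, and again remove the traces.

\subsection{A complex deformation}

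Identify $\dR^2$ with $\dC$. Then $A_iz=\ii\omega_iz+b_i\bar z$ for some
$\omega_i\in\dR$ and $b_i\in\dC$. For $\varepsilon\in\dC$, let $Y=Y_t^\varepsilon$
be the fundamental matrix of
\begin{equation}\label{eq:deformed}
\dot y=\begin{pmatrix}\ii\omega+\varepsilon&b\\ \bar b&-\ii\omega-\varepsilon
\end{pmatrix}y ,
\end{equation}
where $\omega$ and $b$ are evaluated at $I_t$. Let
$\gamma_\varepsilon=\lim t^{-1}\dE\log\|Y_t^\varepsilon\|$. At $\varepsilon=0$
this is the original equation in the coordinates $(z,\bar z)$, so
$\gamma_0=\gamma(\beta)$.

\begin{lem}\label{lem:deform}
If $\Re\varepsilon>0$, then $|Y_{11}|\leq\|Y\|\leq4|Y_{11}|$. Moreover
$\gamma_\varepsilon\to\gamma(\beta)$ as $\varepsilon\downarrow0$ along the real
axis.
\end{lem}

\begin{proof}
We have $\frac{d}{dt}(|y_1|^2-|y_2|^2)=2\Re\varepsilon\,|y|^2$. So the cone
$\{y\neq0:|y_2|\leq|y_1|\}$ is forward invariant when $\Re\varepsilon>0$. Thus,
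for all $|\zeta|\leq1$,
\[
Y_{11}+Y_{12}\zeta\neq0,\qquad|Y_{21}+Y_{22}\zeta|\leq|Y_{11}+Y_{12}\zeta| .
\]
It follows that $|Y_{12}|<|Y_{11}|$ and $|Y_{21}|+|Y_{22}|\leq2|Y_{11}|$, which
proves the first claim.

For the second we argue as in \cite{CS}. The functions
$\varepsilon\mapsto t^{-1}\dE\log\|Y^\varepsilon_t\|$ are nonnegative and
subharmonic, and they decrease along $t=2^k$. So $\gamma_\varepsilon$ is
subharmonic on $\dC$. On $\Re\varepsilon>0$ it is the limit of the locally bounded
family of harmonic functions $t^{-1}\dE\log|Y_{11}|$, hence it is harmonic.
Exchanging $y_1$ and $y_2$ gives the same conclusion on $\Re\varepsilon<0$. By
the Riesz decomposition theorem, near $0$ it is the sum of a harmonic function
and of $\int\log|\varepsilon-\ii s|\,\xi(ds)$, where $\xi$ is a finite
nonnegative measure with compact support in $\dR$. Monotone convergence concludes
the proof.
\end{proof}

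\subsection{A resolvent formula}

Consider the complex Hilbert space of square summable sequences $x=(x_n)_{n\geq1}$
in $L^2(\pi)$, with a scalar product antilinear in the first variable. Define
\[
(Hx)_n=-\frac1nQx_n,\qquad
(Sx)_n=2\ii\omega x_n+bx_{n+1}-\bar b\,x_{n-1}\mathbf 1_{\{n\geq2\}},\qquad
f=(\bar b,0,0,\dots).
\]
Both operators are bounded, and $S^*=-S$. By reversibility, $H$ is self-adjoint
and nonnegative. Therefore $\beta H+S+2\varepsilon$ is invertible whenever
$\Re\beta>0$ and $\varepsilon>0$.

\begin{lem}\label{lem:resolvent}
For real $\beta,\varepsilon>0$, we have
$\gamma_\varepsilon=\varepsilon+\Re\langle f,(\beta H+S+2\varepsilon)^{-1}f\rangle$.
\end{lem}

\begin{proof}
Solve \eqref{eq:deformed} with $y(0)=(1,0)$, and set $\zeta=y_2/y_1$. Then
\[
\dot\zeta=\bar b-2(\ii\omega+\varepsilon)\zeta-b\zeta^2,\qquad
\frac{d}{dt}\log|y_1|=\varepsilon+\Re(b\zeta).
\]
Since $\frac{d}{dt}|\zeta|^2=2(1-|\zeta|^2)\Re(b\zeta)-4\varepsilon|\zeta|^2$,
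some closed disc of radius $r<1$ centred at $0$ is forward invariant. Take a
limit point of the time averages of the law of the Feller process
$(\zeta_t,I_t)$. It is an invariant law. Let $x_n(i)$ be the conditional mean of
$\zeta^n$ given $I=i$ under this law. Then $x_0=1$ and $|x_n|\leq r^n$. By
Lemma~\ref{lem:deform},
$\gamma_\varepsilon=\varepsilon+\Re\sum_i\pi_ib_ix_1(i)$.

Testing invariance on $\zeta^n\mathbf 1_{\{i=j\}}$, and using
$\sum_i\pi_iQ_{ij}x_n(i)=\pi_j(Qx_n)(j)$, we find
\begin{equation}\label{eq:recurrence}
\Big(-\frac\beta nQ+2\ii\omega+2\varepsilon\Big)x_n=\bar b\,x_{n-1}-b\,x_{n+1}
\qquad(n\geq1).
\end{equation}
So $x=(x_n)_{n\geq1}$ is square summable and solves
$(\beta H+S+2\varepsilon)x=f$.
\end{proof}

\subsection{The integral representation}

For complex $\beta$ with $\Re\beta>0$, set
$F_\varepsilon(\beta)=\Re\langle f,x\rangle$, where
$x=(\beta H+S+2\varepsilon)^{-1}f$. This function is harmonic in $\beta$, and
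\[
F_\varepsilon(\beta)=\Re\beta\,\langle x,Hx\rangle+2\varepsilon\|x\|^2\geq0 .
\]
By Lemmas~\ref{lem:deform} and~\ref{lem:resolvent},
$F_\varepsilon(\beta)\to\gamma(\beta)$ for each real $\beta>0$. By Harnack's
inequality, a subsequence converges to a nonnegative harmonic function $F$ on the
half-plane, which extends $\gamma$. The Herglotz theorem gives
\[
F(\beta)=k\Re\beta+\int_\dR\frac{\Re\beta}{|\beta-\ii s|^2}\,\tilde\varrho(ds),
\]
with $k\geq0$, $\tilde\varrho\geq0$ and $\int(1+s^2)^{-1}\tilde\varrho(ds)<\infty$.
Since $\gamma(\beta)\leq\max_i\|A_i\|$, we have $k=0$. The image $\varrho$ of
$\tilde\varrho$ under $s\mapsto|s|$ satisfies \eqref{eq:rep}. It is unique,
because $\gamma(\sqrt z)/\sqrt z$ is the Stieltjes transform of its image under
$s\mapsto s^2$.

\section{Examples with prescribed phase transitions}\label{sec:examples}

\subsection{Perturbed rotations}

We prove the converse part of Theorem~\ref{thm:planar}. The kernel
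$(1+s^2)\beta/(\beta^2+s^2)$ is continuous on $(0,\infty)\times[0,\infty]$. By
approximation, it is enough to treat $\varrho=\sum_{k=1}^nw_k\delta_{s_k}$ with
$w_k,s_k>0$. We use a weak noise expansion, of the kind studied in \cite{APW}.

Let $E=\{-1,1\}^n$. Under $Q$, let the coordinates $\sigma_k$ flip independently
at rates $1/s_k$. They are orthonormal in $L^2(\pi)$, and
$-Q\sigma_k=(2/s_k)\sigma_k$. For small $\delta>0$, take
\[
\omega=1,\qquad b=\delta\sum_k\sqrt{2w_k/s_k}\;\sigma_k,\qquad
B=\max|b|=O(\delta).
\]
The operator on the left of \eqref{eq:recurrence} has an inverse of norm at most
$1/2$. Since $\|x_j\|\leq1$ for $j\geq 0$, we get $\|x_j\|\leq B$ for $j\geq1$,
and then $\|x_2\|\leq B^2$. Hence
\[
\big\|x_1-(-\beta Q+2\ii+2\varepsilon)^{-1}\bar b\big\|\leq B^3 .
\]
Letting $\varepsilon\to0$, we obtain, uniformly in $\beta>0$,
\[
\gamma(\beta)=\delta^2\sum_k\frac{2w_k}{s_k}\Re\frac1{2\beta/s_k+2\ii}+O(\delta^4)
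=\delta^2\sum_k\frac{w_k\,\beta}{\beta^2+s_k^2}+O(\delta^4).
\]
Multiplying $Q$ and all the $A_i$ by $\delta^{-2}$ is a time change, which
multiplies $\gamma$ by $\delta^{-2}$. For $B<1$ the eigenvalues of the $A_i$ are
purely imaginary. Adding $\tau\Id$ to each mode and letting $\delta\to0$
completes the proof of Theorem~\ref{thm:planar}.

\begin{proof}[Proof of Corollary~\ref{cor:planar}]
Analyticity and monotonicity can be read from \eqref{eq:rep}. For optimality,
apply the converse to $\varrho=\delta_s$ with $s$ very small or very large.

For (ii), the functions $\beta/(\beta^2+s^2)$, $s>0$, span a dense subspace of
the continuous functions on the interval. Indeed, if a signed measure $\xi$
annihilates them, the image of $\beta\,\xi(d\beta)$ under $\beta\mapsto\beta^2$
has zero Stieltjes transform, so $\xi=0$. After smoothing the point masses, any
continuous function is therefore uniformly close to
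$\int_0^\infty\beta(\beta^2+s^2)^{-1}h(s)\,ds$ for some bounded real $h$. Now
$\int_0^\infty\beta(\beta^2+s^2)^{-1}ds=\pi/2$ for all $\beta$. Choose
$R>\sup|h|$, and apply the converse with $\varrho(ds)=(h(s)+R)\,ds$ and
$\tau=-\pi R/2<0$.
\end{proof}

\begin{rem}\label{rem:cycle}
Let $Q$ be the nonreversible chain that jumps from $j$ to $j+1$ on
$\mathbb Z/N\mathbb Z$ at rate one. Take $\phi=2\pi/N$, $\omega=1$ and
$b_j=\delta e^{\ii\phi j}$. Then \eqref{eq:recurrence} holds with the adjoint of
$Q$ in place of $Q$. For fixed $\beta$ and $N$ it gives $x_2=O(\delta)$, and
\[
\lim_{\delta\to0}\delta^{-2}\gamma(\beta)=\Re\frac1{\beta(1-e^{\ii\phi})+2\ii}.
\]
This is of order $N$ at $\beta=2/\sin\phi$, and of order $1/N$ at twice that
rate. So Theorem~\ref{thm:main} fails without reversibility, even in the plane.
\end{rem}

\subsection{Two Jordan blocks}

The pair $A_0=\left(\begin{smallmatrix}-1&2b\\0&-1\end{smallmatrix}\right)$,
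$A_1=A_0^{\mathsf T}$, with $b>0$ and jump rates $\beta/2$, is solved in
\cite[Section~3]{BLMZ}. The substitution $1/\sin2\theta=\cosh t$ in the formula
given there yields
\[
\chi(\beta)=-1+b\,\frac{K_0(\beta/2b)}{K_1(\beta/2b)},
\]
where $K_0$ and $K_1$ are modified Bessel functions. In this case \eqref{eq:rep}
recovers the known fact that $K_0(\sqrt z)/(\sqrt z\,K_1(\sqrt z))$ is a
Stieltjes transform \cite{Ismail}.

\section{Application to matrix products}\label{sec:products}

\subsection{Changing the generating set}

We prove Theorem~\ref{thm:groups}. As in the path method of \cite{DS}, we write
each generator as a word in the other generating set. This translates the weights
in the energy, so we must control all their translates together.

We may assume that $|\det\rho|=1$, and we omit $\rho$ from the notation. Let
$\nu,m,L,L',\Lambda$ be as in Section~\ref{sec:jumps}, with $\kappa=\rho_*\mu$ and
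$\kappa'=\rho_*\mu'$. Inequality \eqref{eq:forms} is no longer available.
Constants may now depend on $\Gamma,\mu,\mu',d$, but not on $\rho$ or $\eta$.

Let $\Sigma,\Sigma'$ be the two supports, and let $|h|$ be the word length with
respect to $\Sigma\cup\Sigma'$. Choose an integer $k\geq1$ such that every element
of $\Sigma\cup\Sigma'$ is a word of length at most $k$ in $\Sigma$, and also in
$\Sigma'$. Put $\ell=2(k+1)$. For an integer $R\geq1$, let $\cW_R$ be the convex
hull of $\{h\nu,hm:|h|\leq R\}$, and let
\[
M_R=\sup\big\{\Lambda,\ \|s\nu-\nu\|_w^2,\ \|s'm-m\|_w^2\ :\
s\in\Sigma,\ s'\in\Sigma',\ w\in\cW_R^{d-2}\big\}.
\]
By \eqref{eq:upper}, $\sup_RM_R<\infty$, with a bound that depends on $\rho$ and
$\eta$.

\paragraph{Paths.}
Let $|h|\leq R+1$ and $w\in\cW_{R+1}^{d-2}$. Writing $h$ as a word in $\Sigma$
expresses $h\nu-\nu$ as a sum of at most $k(R+1)$ terms $h'(s\nu-\nu)$, with
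$s\in\Sigma$ and $|h'|\leq k(R+1)$. Since
$\|h'\alpha\|_w=\|\alpha\|_{h'^{-1}w}$, we get
$\|h\nu-\nu\|_w\leq2kR\sqrt{M_{\ell R}}$. The same holds for $m$. By the triangle
inequality and convexity,
\begin{equation}\label{eq:paths}
\cE(v,v\,|\,w)+\cE'(v,v\,|\,w)\leq CR^2M_{\ell R}
\qquad(v\in\cW_R,\ w\in\cW_R^{d-2}).
\end{equation}

\paragraph{Exchanging the weights.}
For $0\leq j\leq d-2$, let $\bar a_j$ be the supremum of
$\cE(\nu,\nu\,|\,v_1,\dots,v_j,\nu^{(d-2-j)})$ over $v_1,\dots,v_j\in\cW_R$. Apply
Lemma~\ref{lem:green} to the list $(\nu,v_1,\dots,v_j,\nu^{(d-1-j)})$. By
\eqref{eq:source}, the Cauchy--Schwarz inequality and \eqref{eq:paths},
\[
\bar a_0\leq\Lambda,\qquad
\bar a_j\leq C\Lambda+CR\sqrt{\bar a_{j-1}M_{\ell R}}\quad(1\leq j\leq d-2).
\]
Hence $\bar a_{d-2}\leq CR^2\Lambda^\theta M_{\ell R}^{1-\theta}$, where
$\theta=2^{2-d}$. On the other hand, expand the interpolated weights by
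multilinearity. All terms are nonnegative by Lemma~\ref{lem:positive}, so for
$s\in\Sigma$,
\[
\cE(\nu,\nu\,|\,w)\geq\frac{\mu(s)}2\,\|s\nu-\nu\|_w^2\int_0^1(1-t)^{d-2}dt .
\]
The same two estimates hold for $m$ and $\cE'$. Therefore
\[
M_R/\Lambda\leq CR^2\,(M_{\ell R}/\Lambda)^{1-\theta}.
\]
We iterate this inequality. Since $\sup_RM_R<\infty$, the remainder disappears in
the limit, and
\[
\log(M_R/\Lambda)\leq\sum_{n\geq0}(1-\theta)^n\log(CR^2\ell^{2n})<\infty .
\]
In particular $M_\ell\leq C\Lambda$, with $C$ independent of $\rho$ and $\eta$.

\paragraph{Conclusion.}
Inequality \eqref{eq:paths} with $R=1$ gives
$\cE(\nu,\nu\,|\,m^{(d-2)})\leq C\Lambda$. Now repeat the argument with $\nu$
removed from the definitions of $\cW_R$ and $M_R$, and with $\eta(1+L')$ in place
of $\Lambda$. Only the equation for $m$ is used, and we obtain
$\cE(m,m\,|\,m^{(d-2)})\leq C\eta(1+L')$. Identity \eqref{eq:first} with $j=d-1$,
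together with \eqref{eq:lower}, yields \eqref{eq:final} and hence
\eqref{eq:goal}. Letting $\eta\to0$, and exchanging $\mu$ and $\mu'$, proves
Theorem~\ref{thm:groups}.

\subsection{Switching with random signs}

The pure jump case of Theorem~\ref{thm:main} also applies to some switched
equations in every dimension. Let $q_{ij}\geq0$ be irreducible rates, reversible
with respect to $\pi$, with $q_i=\sum_jq_{ij}>0$. Jumps from $i$ to $i$ are
allowed. Let $I$ jump at rates $\beta q_{ij}$, draw a new independent fair sign
$\sigma_t$ at every jump, and consider
\[
\dot X_t=(\alpha_{I_t}\Id+\sigma_tB_{I_t})X_t,\qquad
\alpha_i\in\dR,\quad B_i\in\dR^{d\times d}.
\]

\begin{prop}\label{prop:signs}
For this system, in any dimension,
$\gamma(\beta')\leq(2K)^{2p+1}\gamma(\beta)$, where
$K=\max(\beta/\beta',\beta'/\beta)$ and $p=p(d)$ is as in
Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
We may take $\alpha_i=0$. A sojourn at $i$ multiplies $X$ by $e^{sB_i}$, where $s$
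has characteristic function $(1+\xi^2/(\beta q_i)^2)^{-1}$. Let
$\beta_0=2\max(\beta,\beta')$ and $\phi_i(\xi)=(1+\xi^2/(\beta_0q_i)^2)^{-1}$.
Note that $\phi_i^{1/2}$ is the characteristic function of a difference of two
independent Gamma variables. Put $u=\beta^2/\beta_0^2$, and define a pure jump
process with two kinds of jumps:
\begin{itemize}
\item at rate $q_{ij}$, it moves from $i$ to $j$ with $g=e^{s'B_j}e^{sB_i}$, where
$s,s'$ are independent with characteristic functions $\phi_i^{1/2},\phi_j^{1/2}$;
\item at rate $q_i(1/u-1)$, it stays at $i$ with $g=e^{sB_i}$, where $s$ has
characteristic function $\phi_i$.
\end{itemize}
This process satisfies Assumption~\ref{ass:rev}. Group the factors belonging to
one sojourn at $i$, delimited by jumps of the first kind. Their product is
$e^{sB_i}$, where $s$ has characteristic function
\[
\phi_i\cdot\frac{u}{1-(1-u)\phi_i}=\frac1{1+\xi^2/(\beta q_i)^2}.
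\]
Up to its first and last factors, the matrix product thus has the same law as
that of the switched system, with a clock slower by the factor $\beta$. Its
exponent is $\gamma(\beta)/\beta$. The jump measures obtained from $\beta$ and
$\beta'$ are within a factor $2K^2$ of each other, so Theorem~\ref{thm:main} gives
$\gamma(\beta')/\beta'\leq(4K^2)^p\gamma(\beta)/\beta$.
\end{proof}

\end{document}
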